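\documentclass[pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\Pf}{\mathop{\rm Pf}}
\newcommand{\Prob}{\mathop{\rm Prob}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Correlation functions and extremes of proper delay times in the presence of a tunnel barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the random matrix theory of the proper delay times of a chaotic cavity with broken time-reversal symmetry, coupled through a tunnel barrier. For every channel number $M$ and every transmission $\Gamma$, all their correlation functions are Pfaffians of an explicit kernel. This determines every spectral statistic of the time delay matrix, including the Schur-moments. For many channels we prove that the longest delay time changes character at $\Gamma\sim M^{-3/4}$. It obeys the Tracy--Widom law above this threshold, is fixed by the nearest point of a sine process below it, and is governed by a one-parameter Pfaffian process at the threshold.
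\end{abstract}

\maketitle

\section{Introduction}

A wave scattered by a chaotic cavity, attached to a lead with $M$ channels, is described by a unitary $M\times M$ matrix $S$. The duration of the process is encoded in the Wigner--Smith matrix \cite{WS},
\be Q=-i\hbar S^\dagger\frac{dS}{dE}.\ee
Its eigenvalues $\tau_1\ge\cdots\ge\tau_M$ are the proper delay times, and their arithmetic mean is the Wigner time delay $\tau_W$. Throughout, time-reversal symmetry is broken and the unit of time is $\langle\tau_W\rangle$, the Heisenberg time divided by $M$.

For an ideal lead, random matrix theory (RMT) gives a complete picture. The rates $x_j=M/\tau_j$ form a Laguerre ensemble \cite{BFB}, so all their correlation functions are determinants of one kernel.

Much less is known when each channel contains a barrier with reflection probability $\gamma$ and transmission probability $\Gamma=1-\gamma$ (see \cite{review} for a review). Supersymmetry has provided the variance of $\tau_W$ \cite{FS} and the one-point density of the $\tau_j$ \cite{SSS}. The joint law of $S$ and $Q$ is known \cite{MSB,GST}, but it gives the law of $Q$ only as a matrix integral. Novaes and Kuipers \cite{NK} studied the Schur-moments $\langle s_\lambda(Q)\rangle$ semiclassically. They obtained asymptotic series in $\gamma$ and conjectured closed forms for some of them. Recently Araujo \cite{Araujo} found an exact generating function for these moments within RMT, and evaluated them for one-row and one-column partitions. However, $\langle s_\lambda(Q)\rangle$ diverges when $\lambda_1>M$, so only finitely many Schur-moments are available and they cannot determine the distribution.

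Here we obtain the whole distribution. For arbitrary $M$ and $0<\gamma<1$, we show that the $N$-point correlation function of the rates is
\be\label{RN} R_N(x_1,\ldots,x_N)=\Pf\left[K(x_i,x_j)\right]_{i,j=1}^N,\qquad
K(x,y)=\begin{pmatrix}K_{11}(x,y)&K_{12}(x,y)\\-K_{12}(y,x)&K_{22}(x,y)\end{pmatrix},\ee
with the explicit kernel (\ref{K11})--(\ref{K22}). To our knowledge, only the case $N=1$ had been evaluated for general $M$.

We also find the law of the longest delay time as $M\to\infty$, in all regimes of $\Gamma$. If $M^{3/4}\Gamma\to\infty$, which includes every fixed barrier, $\tau_1$ has Tracy--Widom fluctuations, Eq.~(\ref{TW}). If instead $M^{3/2}\Gamma^2/4\to\sigma<\infty$, the longest delay times, suitably rescaled, converge to the lowest eigenvalues of the random operator
\be\label{Hsigma} \mathcal H_\sigma={\rm diag}(t_j^2)+\sigma G,\ee
where the $t_j$ form a sine process and $G$ is an independent infinite matrix from the Gaussian unitary ensemble (GUE). For $\sigma>0$ we compute all correlation functions of this operator, Eq.~(\ref{Ksigma}). Notice that at the threshold $M\Gamma\sim M^{1/4}$, so the change occurs while resonances still overlap strongly.

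Several ingredients have precedents. Pfaffian ensembles are known to keep their structure under certain matrix products \cite{KKS}, and Schur's Pfaffian was used to solve the Bures ensemble \cite{FK}. Our edge analysis follows the contour method developed for Wishart matrices with deterministic covariance \cite{BBP,HHN}. Claeys and Doeraene \cite{CD} found a transition analogous to ours, with a determinantal kernel, when a GUE matrix is added to a hard edge ensemble.

Section \ref{sec:rmt} contains the exact solution and Section \ref{sec:long} treats the longest delay time. In Section \ref{sec:special} we return to the Schur-moments and compare with known special cases. Section \ref{sec:conc} concludes.

\section{Random matrix approach}\label{sec:rmt}

\subsection{The ensemble}

Our only physical input is the standard RMT model. For an ideal lead, the scattering matrix $S_0$ is Haar distributed on the unitary group. The matrix $MQ_0^{-1}$ is an independent complex Wishart matrix with $2M$ degrees of freedom and identity covariance \cite{BFB}. With $r=\sqrt\gamma$, the barrier changes $S_0$ into $S=(S_0-r)(1-rS_0)^{-1}$. Differentiation gives \cite{GST}
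\be Q=\Gamma\,(1-rS_0^\dagger)^{-1}Q_0\,(1-rS_0)^{-1}.\ee

Define
\be g=\frac{1+\gamma}{\Gamma},\qquad h=\frac{2r}{\Gamma},\qquad u_\pm=g\pm h=\frac{1\pm r}{1\mp r},\qquad u(\theta)=\frac{|1-re^{i\theta}|^2}{\Gamma}=g-h\cos\theta,\ee
and let $e^{i\theta_j}$ be the eigenvalues of $S_0$. Since $Q_0$ is unitarily invariant, the spectrum of $Q$ has the same law as that of
\be\label{model} \Sigma^{-1/2}Q_0\Sigma^{-1/2},\qquad \Sigma={\rm diag}(u_1,\ldots,u_M),\qquad u_j=u(\theta_j).\ee
The rates are thus the eigenvalues of a Wishart matrix with random covariance $\Sigma$.

\subsection{Determinants and Pfaffians}

We shall use four known results. Write $\Delta(x)=\prod_{i<j}(x_j-x_i)$. First, for given $\Sigma$ the density of the unordered rates is (see, e.g., \cite{BBP})
\be\label{cond} P(x|\Sigma)=\frac{1}{M!\prod_{n=0}^{M-1}(M+n)!}\,\frac{\Delta(x)}{\Delta(u)}\det\left[\psi(x_j|u_k)\right],\qquad \psi(x|u)=\frac{x^Me^{-x/u}}{u^{M+1}}.\ee

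Second, for an even number of variables Schur's identity reads \cite{Stem}
\be\label{schur} \prod_{i<j}\frac{\zeta_j-\zeta_i}{1-\zeta_i\zeta_j}=\Pf\left[\frac{\zeta_j-\zeta_i}{1-\zeta_i\zeta_j}\right].\ee
The odd case follows by adjoining $\zeta_0=-1$, which borders the matrix with a first row $(0,1,\ldots,1)$.

Third, for antisymmetric $F$ and even $M$, de Bruijn's formula is \cite{dB}
\be\label{dB} \frac1{M!}\int\det[f_m(x_j)]\Pf[F(x_j,x_k)]\,d^Mx=\Pf\left[\iint f_m(x)F(x,y)f_n(y)\,dx\,dy\right].\ee
For odd $M$, a first row $(0,\beta(x_k))$ on the left becomes a first row $(0,\int\beta f_n)$ on the right.

Fourth, let an even number of points in a measure space have density proportional to $\det[\phi_n(x_j)]\Pf[F(x_j,x_k)]$. Put $\chi_n(x)=\int F(x,y)\phi_n(y)dy$ and $B_{mn}=\int\phi_m\chi_n$. Suppose $B$ is invertible and let $C=-B^{-1}$. By Theorem 1.1 of Rains \cite{Rains}, the correlation functions have the form (\ref{RN}) with
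\be\label{rains} K_{11}=\phi(x)^TC\phi(y),\qquad K_{12}=\phi(x)^TC\chi(y),\qquad K_{22}=\chi(x)^TC\chi(y)-F(x,y).\ee

\subsection{The joint density}

Let $e_0(u)=1$ and $e_n(u)=2T_n((g-u)/h)$ for $n\ge1$, where $T_n$ is the Chebyshev polynomial. Then $e_n(u(\theta))=2\cos n\theta$ for $n\geq1$. The whole solution is built from the two families
\be\label{phipsi} \phi_n(x)=\sum_{l=0}^n\frac{e_n^{(l)}(0)}{l!\,(M+l)!}\,x^l,\qquad \psi_n(x)=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\cos(n\theta)\,\psi(x|u(\theta)).\ee
Because $\int_0^\infty x^l\psi(x|u)dx=(M+l)!\,u^l$, we have $\int\phi_n(x)\psi(x|u)dx=e_n(u)$. Therefore
\be\label{biorth} \int_0^\infty\phi_m(x)\psi_n(x)\,dx=\delta_{mn}.\ee
Analyticity in $\theta$ gives $|\psi_n(x)|\le{\rm const}\times x^Me^{-cx-cn}$ for some $c>0$, which justifies the interchanges of sums and integrals in this section.

Set $\zeta_j=e^{i\theta_j}$, so that $u_j=g-\frac h2(\zeta_j+\zeta_j^{-1})$. The leading coefficient of $\phi_n$ is $(-2/h)^n/(M+n)!$, so (\ref{cond}) can be written as
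\be P(x|\Sigma)=\frac1{M!}\det[\phi_n(x_j)]\,\frac{\det[\psi(x_j|u_k)]}{\Delta(\zeta+\zeta^{-1})},\qquad 0\le n<M.\ee
This must be averaged with the Haar weight $\frac1{M!}\Delta(\zeta)\Delta(\zeta^{-1})\prod_k\frac{d\zeta_k}{2\pi i\zeta_k}$. The integrand is analytic near the unit circle in each $\zeta_k$, since the last determinant vanishes whenever two $u_k$ coincide. We may therefore move all the $\zeta_k$ to a slightly smaller circle.

The key point is that the Haar weight and the denominator combine into Schur's product. Comparing the factors of each pair $i<j$, we find
\be \frac{\Delta(\zeta)\Delta(\zeta^{-1})}{\Delta(\zeta+\zeta^{-1})}=\prod_{i<j}\frac{\zeta_j-\zeta_i}{1-\zeta_i\zeta_j}.\ee
Now apply (\ref{schur}) and (\ref{dB}). Inside the unit disc $(\zeta'-\zeta)/(1-\zeta\zeta')=\sum_{n\ge0}(\zeta^n\zeta'^{n+1}-\zeta^{n+1}\zeta'^n)$, and integrating $\zeta^n$ against $\psi(x|u)$ produces $\psi_n(x)$. The joint density of the rates is thus
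\be\label{joint} P(x)=\frac1{M!}\det[\phi_n(x_j)]\,\Pf[F(x_j,x_k)],\qquad F(x,y)=\sum_{n\ge0}\left[\psi_n(x)\psi_{n+1}(y)-\psi_{n+1}(x)\psi_n(y)\right].\ee
For odd $M$ the Pfaffian is bordered by a first row $(0,\psi_0(x_1),\ldots,\psi_0(x_M))$.

\subsection{The correlation functions}

Both parities can be treated together. If $M$ is odd, add to $(0,\infty)$ an isolated point $*$ of unit mass. Let $\phi_{-1}=\psi_{-1}$ be its indicator function, let all other $\phi_n,\psi_n$ vanish there, and start the sum defining $F$ at $n=-1$. Then (\ref{joint}) becomes a density of the type required by Rains's theorem, for $M+1$ points exactly one of which sits at $*$.

In either case the indices run over $n_0\le n<M$, with $n_0=0$ for even $M$ and $n_0=-1$ for odd $M$. We set $\psi_{n_0-1}=0$ and split the indices into
\be \mathcal E=\{M-2,M-4,\ldots,n_0\},\qquad \mathcal O=\{M-1,M-3,\ldots,n_0+1\}.\ee
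Equation (\ref{biorth}) gives $\chi_n=\psi_{n-1}-\psi_{n+1}$ and $B_{mn}=\delta_{m+1,n}-\delta_{m,n+1}$. Direct multiplication shows that $C=-B^{-1}$ has entries $C_{mn}=-C_{nm}=1$ for $m\in\mathcal E$, $n\in\mathcal O$, $m<n$, and no others.

The sums in (\ref{rains}) now telescope. We find that $\sum_nC_{mn}\chi_n$ equals $\psi_m$ for $m\in\mathcal O$ and $\psi_m-\psi_M$ for $m\in\mathcal E$. Since also $\sum_{m\in\mathcal E}\chi_m=-\psi_{M-1}$, the product $\chi^TC\chi$ consists exactly of the terms of $F$ with $n<M$. For $x,y>0$, where $\phi_{-1}$ and $\psi_{-1}$ vanish, this proves (\ref{RN}) with
\begin{align}
K_{11}(x,y)&=\sum_{\substack{m\in\mathcal E,\ n\in\mathcal O\\ m<n}}\left[\phi_m(x)\phi_n(y)-\phi_n(x)\phi_m(y)\right],\label{K11}\\
K_{12}(x,y)&=\sum_{n=0}^{M-1}\phi_n(x)\psi_n(y)-\psi_M(y)\sum_{n\in\mathcal E}\phi_n(x),\label{K12}\\
K_{22}(x,y)&=-\sum_{n\ge M}\left[\psi_n(x)\psi_{n+1}(y)-\psi_{n+1}(x)\psi_n(y)\right].\label{K22}
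\end{align}
For example, $R_1(x)=K_{12}(x,x)$ and
\be R_2(x,y)=R_1(x)R_1(y)-K_{12}(x,y)K_{12}(y,x)-K_{11}(x,y)K_{22}(x,y).\ee

\subsection{Contour integrals}

For complex $z\notin[u_-,u_+]$, define $\omega(z)$ by $z=g+\frac h2(\omega+\omega^{-1})$ and $|\omega|<1$. Put
\be \zeta(z)=\frac{\omega+r}{1+r\omega},\qquad k(z)=\frac{1-\omega}{1+\omega}=\sqrt{\frac{z-u_+}{z-u_-}},\qquad \mu(z)=\frac{2\omega}{h(1-\omega^2)}=\frac1{\sqrt{(z-u_+)(z-u_-)}}.\ee
From $z=(1+r\omega)(1+r/\omega)/\Gamma$ one verifies
\be\label{ids} \frac1z=g-\frac h2(\zeta+\zeta^{-1}),\qquad z\zeta=\frac{(\omega+r)^2}{\Gamma\omega},\qquad \frac{1-\zeta}{1+\zeta}=u_-k,\qquad z\frac{d\zeta}{\zeta}=\frac{d\omega}{\omega}=-\mu\,dz.\ee
In what follows $\zeta=\zeta(z)$, $\eta=\zeta(w)$, $k=k(z)$ and $k'=k(w)$. The definitions (\ref{phipsi}) become
\be\label{single} \phi_n(x)=x^{-M}\int\frac{dz}{2\pi i}\,\frac{e^{xz}}{z^{M+1}}\,e_n(1/z),\qquad \psi_n(y)=y^M\oint\frac{dw}{2\pi i}\,\mu(w)\,w^M\eta^ne^{-yw}.\ee
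Here $w$ circles $[u_-,u_+]$ counterclockwise, and $z$ runs upwards on a vertical line to the right of that contour. For $n\geq1$ we have $e_n(1/z)=\zeta^n+\zeta^{-n}$.

If we shrink the $w$ contour onto the segment and set $w=g+h\cos\varphi$, we obtain, for $n\le M$,
\be\label{bessel} \psi_n(x)=x^M\pi_n(-\partial_x)\left[e^{-gx}I_0(hx)\right],\qquad \pi_n(w)=w^MT_n\!\left(\frac{g-1/w}{h}\right).\ee
As $\pi_n$ is a polynomial, $K_{11}$ and $K_{12}$ are finite combinations of polynomials, exponentials and Bessel functions.

To sum (\ref{K12}) we use $\sum_{n\in\mathcal E,\,n\ge0}e_n=(\zeta^{1-M}-\zeta^{M-1})/(\zeta^{-1}-\zeta)$ and the geometric series. These give
\be \sum_{n=0}^{M-1}e_n\eta^n-\eta^M\!\!\sum_{n\in\mathcal E,\,n\ge0}\!\!e_n=\frac{1-\eta^2}{(1-\eta\zeta)(1-\eta/\zeta)}+\eta^M\left[\zeta^{-M}\Xi(\zeta)+\zeta^M\Xi(\zeta^{-1})\right],\qquad \Xi(\zeta)=\frac{\zeta(1-\zeta\eta)}{(\eta-\zeta)(1-\zeta^2)}.\ee
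After multiplication by $\mu(w)/z$, the first term becomes $1/(w-z)$ and drops out of the $w$ integral. For the others, note that
\be \frac{\zeta}{1-\zeta^2}=\frac h2z\mu(z),\qquad \frac{\eta-\zeta}{1-\zeta\eta}=\frac{k-k'}{k+k'},\qquad k^2-k'^2=2h(z-w)\,kk'\mu(z)\mu(w).\ee
Hence $\mu(w)\Xi(\zeta)/z=(k+k')^2/[4kk'(z-w)]$. Replacing $\zeta$ by $\zeta^{-1}$ changes the sign of $k$, so
\be\label{double} K_{12}(x,y)=\frac{y^M}{x^M}\int\frac{dz}{2\pi i}\oint\frac{dw}{2\pi i}\,\frac{e^{xz-yw}}{z-w}\left(\frac{w\eta}{z\zeta}\right)^M\frac{(k+k')^2-\zeta^{2M}(k-k')^2}{4kk'}.\ee
Summing the geometric series in (\ref{K22}) gives, with $\omega_i=\omega(w_i)$ and $\eta_i=\zeta(w_i)$,
\be\label{double22} K_{22}(x,y)=(xy)^M\oint\!\!\oint\frac{d\omega_1\,d\omega_2}{(2\pi i)^2\omega_1\omega_2}\,(w_1\eta_1w_2\eta_2)^Me^{-xw_1-yw_2}\,\frac{\omega_1-\omega_2}{1-\omega_1\omega_2},\ee
where both $\omega_i$ run counterclockwise on a circle of radius less than one.

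\section{The longest delay time}\label{sec:long}

\subsection{Tracy--Widom regime}

Let $M\to\infty$, and let $\gamma$ depend on $M$ in any way such that $M\Gamma^{4/3}\to\infty$. The symbols $\lesssim$ and $\asymp$ denote bounds whose constants are independent of $M$ and $\gamma$.

\emph{The saddle point.} Near $x=M\xi$, the integral (\ref{double}) is governed by $f(z)=\xi z-\log(z\zeta)$. By (\ref{ids}), $zf'(z)=\xi z-1+\mu(z)$. On $(u_+,\infty)$ the function $\mu-z\mu'$ decreases from $\infty$ to $0$, so there are unique $z_c>u_+$, $\xi$ and $\ell$ with
\be\label{edge} \mu(z_c)-z_c\mu'(z_c)=1,\qquad \xi=-\mu'(z_c),\qquad \ell^3=\frac{2z_c}{M\mu''(z_c)}.\ee
With this choice $f'(z_c)=f''(z_c)=0$ and $Mf'''(z_c)=2/\ell^3$.

Put $d=z_c-u_+$. The first equation in (\ref{edge}) implies $z_c\mu(z_c)\asymp d$, that is, $z_c^2\asymp d^3(d+2h)$. Since $d+2h\le z_c$ and $z_c\geq1$, we get $d\gtrsim1$. It follows that $d+2h\asymp z_c$, and so $d^3\asymp d+u_+$. Writing $\zeta_c=\zeta(z_c)$, we conclude that
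\be\label{sizes} d\asymp\Gamma^{-1/3},\quad z_c\asymp\xi^{-1}\asymp\Gamma^{-1},\quad \mu(z_c)\asymp\Gamma^{2/3},\quad \mu''(z_c)\asymp1-\zeta_c\asymp\Gamma^{4/3}.\ee
In particular,
\be \varepsilon:=\ell/d\asymp(M\Gamma^{4/3})^{-1/3}\to0.\ee
On the disc $|z-z_c|\le d/2$, Cauchy's estimate gives $|\mu'''|\lesssim\mu''(z_c)/d$. Taylor's formula for $zf'(z)$ then yields, on this disc,
\be\label{local} M\ell f'(z_c+\ell Z)=Z^2\left[1+O(\varepsilon|Z|)\right],\qquad M\ell^2f''(z_c\pm\ell)=\pm2+O(\varepsilon).\ee

\emph{The $z$ contour.} Take $z=z_0+i\ell T$ with $z_0=z_c+\ell$. An overbar will denote the uniform average over $\theta$, and $p=1/u(\theta)\le u_+$. We have $u(\theta)-1/z=\frac h{2\zeta}(1-\zeta e^{i\theta})(1-\zeta e^{-i\theta})$, so
\be \log\frac{h}{2|\zeta|}=\overline{\log|u(\theta)-1/z|},\qquad \re f=\xi\re z-2\log|z|+\overline{\log|z-p|}+{\rm const}.\ee
The first relation shows that $|\zeta|\le\zeta_c$ on the contour. The second, together with $|z|/|z-p|\le z_0/(z_0-p)$, gives for $t>0$
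\be \frac{d}{dt}\re f(z_0+it)=\frac t{|z|^2}\left(\overline{\frac{|z|^2}{|z-p|^2}}-2\right)\le-\frac{t\,z_0^2f''(z_0)}{z_0^2+t^2}.\ee
Integrate this, use (\ref{local}), and set $L=z_0^2/\ell^2\ge\varepsilon^{-2}$. For small $\varepsilon$ we obtain
\be\label{zbound} \left|e^{M[f(z)-f(z_c)]}\right|\lesssim(1+T^2/L)^{-L/2}\lesssim(1+T^2)^{-10}.\ee

\emph{The $w$ contour.} Take the ellipse $\omega=\rho e^{-i\varphi}$, $|\varphi|\le\pi$, that passes through $w_0=z_c-\ell$. With $\mu_0=\mu(w_0)$ and $\varphi=\mu_0\ell T'$, it is
\be w=g+(w_0-g)\cos\varphi+\frac{i\sin\varphi}{\mu_0}.\ee
Both $(w_0-g)\mu_0^2\ell$ and $h\mu_0^2\ell$ are at most $\ell/(w_0-u_+)=O(\varepsilon)$. Hence $W=(w-z_c)/\ell$ satisfies
\be -1-O(\varepsilon T'^2)\le\re W\le-1,\qquad |dW/dT'|\le1+O(\varepsilon|T'|),\ee
and $W\to-1+iT'$ for fixed $T'$. By (\ref{ids}),
\be \re f(w)=\xi(w_0-g)\cos\varphi-\log(\rho^2+r^2+2\rho r\cos\varphi)+{\rm const}.\ee
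This is a convex function of $\cos\varphi$. It therefore lies above its tangent, $\re f(w)\ge f(w_0)+\kappa(1-\cos\varphi)$, where $\kappa$ is the second $\varphi$ derivative at $\varphi=0$:
\be \kappa=-\frac{f''(w_0)}{\mu_0^2}-(w_0-g)f'(w_0)=\frac{2+O(\varepsilon)}{M\mu_0^2\ell^2}.\ee
Thus, for some $c>0$,
\be\label{wbound} \left|e^{-M[f(w)-f(z_c)]}\right|\lesssim e^{-cT'^2}.\ee

The last fraction in (\ref{double}) tends to $1$ for fixed $T,T'$, and it is bounded by a fixed polynomial. Indeed, on the line, $|k/k(z_c)|^{\pm2}\le2+|T|$. On the ellipse, both $|1-\omega|/(1-\rho)$ and $(1+\rho)/|1+\omega|$ lie between $1$ and $1+\rho|\varphi|/(1-\rho)$. Moreover,
\be\label{small} \frac{\rho|\varphi|}{1-\rho}\le h\mu_0|\varphi|\lesssim\varepsilon|T'|.\ee
So $1\le|k'|/k(w_0)\lesssim(1+|T'|)^2$, while $k(w_0)/k(z_c)\to1$.

\emph{The limit.} Set $x=M\xi-a/\ell$ and $y=M\xi-a'/\ell$, with $x,y>0$ and $a,a'\ge s$ for a fixed $s$. Constants may now depend on $s$. By (\ref{sizes}), $M\xi\ell\to\infty$. Let $A(x)=x^Me^{-xz_c}(z_c\zeta_c)^M$. The Pfaffians (\ref{RN}) do not change if the two rows and columns belonging to each point $x$ are multiplied by $A(x)$ and $1/A(x)$, respectively. Call the resulting kernel $\tilde K$.

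For $\tilde K_{12}$, the integrand in (\ref{double}) contains $e^{M[f(z)-f(w)]-aZ+a'W}$, with $Z=1+iT$ and $|Z-W|\ge2$. By (\ref{local}), (\ref{zbound}), (\ref{wbound}) and dominated convergence,
\be \frac{\tilde K_{12}}{\ell}\to\iint\frac{dZ\,dW}{(2\pi i)^2}\,\frac{e^{Z^3/3-aZ-W^3/3+a'W}}{Z-W}=K_{\rm Airy}(a,a'),\qquad \frac{|\tilde K_{12}|}{\ell}\lesssim e^{-a-a'}.\ee

For the diagonal entries, (\ref{single}), (\ref{zbound}) and $|e_n|\le2|\zeta|^{-n}$ give $|A(x)\phi_n(x)|\lesssim(\ell/z_c)\zeta_c^{M-n}e^{-a}$. In (\ref{double22}) the last fraction is $O(\varepsilon(|T_1'|+|T_2'|))$, by (\ref{small}). Therefore
\be \frac{|\tilde K_{11}|}{\ell}\lesssim\frac{\ell\,e^{-a-a'}}{z_c^2(1-\zeta_c)^2},\qquad \frac{|\tilde K_{22}|}{\ell}\lesssim\varepsilon\mu_0^2\ell\,e^{-a-a'}.\ee
By (\ref{sizes}), the product of these two prefactors is of order $\varepsilon^3$. Multiplying $A$ by a suitable constant makes both entries $O(\varepsilon^{3/2}e^{-a-a'})$.

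Hence $\ell^{-N}R_N\to\det[K_{\rm Airy}(a_i,a_j)]$. Hadamard's inequality bounds $\ell^{-N}R_N$ by $({\rm const}\times N)^{N/2}\prod_je^{-2a_j}$. We may thus take the limit term by term in
\be \Prob\left(\min_jx_j>M\xi-s/\ell\right)=\sum_{N\geq0}\frac{(-1)^N}{N!}\int_{(0,M\xi-s/\ell)^N}R_N\,d^Nx.\ee
The limit is the GUE Tracy--Widom distribution $F_2(s)$ \cite{TW}. Since $\tau_1=M/\min_jx_j$ and $M\xi\ell\to\infty$, we have proved
\be\label{TW} \Prob\left(\tau_1\le\frac1\xi+\frac{s}{M\xi^2\ell}\right)\to F_2(s)\qquad\text{whenever }M^{3/4}\Gamma\to\infty.\ee

\subsection{Opaque barriers}

Now define
\be b=\frac{M^2(1-r)^2}{r},\qquad t_j=2M\sin\frac{\theta_j}{2},\qquad v_j=b\left(\frac{u_+}{\tau_j}-1\right),\ee
with $\theta_j\in(-\pi,\pi]$ labelled by increasing modulus. Then $u_j=u_-(1+t_j^2/b)$ exactly. Suppose that $M\to\infty$ and $b/\sqrt M\to\sigma\in[0,\infty)$, which is equivalent to $M^{3/2}\Gamma^2/4\to\sigma$. The $t_j$ converge to the sine process, with kernel $\sin[(t-t')/2]/[\pi(t-t')]$ \cite{For}.

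Write $Q_0=1-G_M/\sqrt M$. The known moments of the inverse Wishart law \cite{MK} show that $\langle|(G_M)_{ij}|^2\rangle$ equals $M/(M-1)$ for $i=j$ and $M^2/(M^2-1)$ otherwise. An $n\times n$ corner of $Q_0/M$ is inverse Wishart with $M+n$ degrees of freedom. By the central limit theorem, every fixed corner of $G_M$ thus converges to that of an infinite GUE matrix $G$ with $\langle|G_{ij}|^2\rangle=1$.

We count the $v_j$ below a given $v>-b$, that is, the $\tau_j$ above $\tau=u_+/(1+v/b)$. By (\ref{model}) and Sylvester's law of inertia, their number is the number of negative eigenvalues of
\be (b+v)(\tau\Sigma-Q_0)={\rm diag}(t_j^2)-v+\frac{b+v}{\sqrt M}\,G_M.\ee
With $D={\rm diag}[(1+t_j^2)^{-1/2}]$, this is also the number of eigenvalues below $-1$ of
\be Y_M(v)=D\left(\frac{b+v}{\sqrt M}\,G_M-v-1\right)D,\ee
which we pad with zeros and regard as an operator on square-summable sequences.

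Each fixed corner of $Y_M(v)$ converges in law to that of $Y(v)=D(\sigma G-v-1)D$, where $D$ is now built from the sine process. Given the $t_j$, the entries outside the $n\times n$ corner have a mean squared Hilbert--Schmidt norm of at most
\be {\rm const}\times\Big(\sum_jD_{jj}^2\Big)\Big(\sum_{j>n}D_{jj}^2\Big).\ee
The points $M\theta_j$ have density $1/2\pi$, and $|t_j|\ge2M|\theta_j|/\pi$. So the first sum has bounded mean, the terms with $|t_j|>\Lambda$ contribute $O(1/\Lambda)$ on average, and there are on average $O(\Lambda)$ other terms. The second sum therefore tends to zero in probability as $n\to\infty$, uniformly in $M$. The same bounds hold for $Y(v)$. It follows that $Y_M(v)\to Y(v)$ in law in Hilbert--Schmidt norm, jointly for any finite set of values of $v$.

In particular, $D$ and $DGD$ are almost surely compact. Thus (\ref{Hsigma}), understood as a sum of quadratic forms, is bounded below and has discrete spectrum. The number of its eigenvalues below $v$ equals the number of eigenvalues of $Y(v)$ below $-1$. This number is continuous in $Y(v)$ unless $v$ is itself an eigenvalue of $\mathcal H_\sigma$, which has positive probability for at most countably many $v$. The excluded case $v\le-b$ can persist as $M\to\infty$ only if $\sigma=0$ and $v<0$, and then both counts vanish.

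The counting functions therefore converge, and for every fixed $n$
\be\label{oplimit} (v_1,\ldots,v_n)\ \to\ \text{the $n$ lowest eigenvalues of }\mathcal H_\sigma\qquad\text{in law}.\ee
For $\sigma=0$ these eigenvalues are just the $t_j^2$, so
\be\label{gap} \Prob\left(\tau_1<\frac{u_+}{1+t^2/b}\right)\to E(t)\qquad\text{whenever }M^{3/4}\Gamma\to0,\ee
where $E(t)$ is the probability that the sine process has no point in $(-t,t)$. In this regime each of the longest delay times is a single Lorentzian of width $2\sqrt b\simeq M\Gamma$. The single-resonance picture is familiar for $M\Gamma\ll1$ \cite{FS,GST}. For the longest delay times, (\ref{oplimit}) shows that it holds for all $M\Gamma\ll M^{1/4}$.

\subsection{The crossover kernel}

Let $\sigma>0$ and $x=Mu_-(1+v/b)$, with $v$ in a compact set. The limits of $\phi_n$ and $\psi_n$ will be expressed through
\be \Phi_\alpha(v)=\int_{-\infty}^\infty\frac{dT}{\sqrt{2\pi}}\,e^{-T^2/2}\cos\left(\alpha\sqrt{v-i\sigma T}\right),\qquad \Psi_\alpha(v)=\int_{-\infty}^\infty\frac{dt}{2\pi}\cos(\alpha t)\,\frac{e^{-(v-t^2)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}.\ee

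By (\ref{phipsi}), $\phi_n(x)=\oint\frac{dq}{2\pi i}\,e^qq^{-M-1}e_n(x/q)$. Take $q=Me^{iT/\sqrt M}$ with $|T|\le\pi\sqrt M$. Then $x/q=u_-(1+t^2/b)$, where
\be t^2=(b+v)e^{-iT/\sqrt M}-b\to v-i\sigma T,\qquad |t|^2\lesssim1+|T|.\ee
For $1\le n\le M$ we have $e_n=2\cos n\theta$ with $2M\sin(\theta/2)=t$. Since $M|{\rm Im}\,\theta|\le|t|$, this gives $|e_n|\le2e^{|t|}$. Also $|e^{q-M}|\le e^{-2T^2/\pi^2}$. Stirling's formula and dominated convergence now give
\be\label{philim} M!\,\phi_n(x)=2\Phi_{n/M}(v)+o(1),\ee
uniformly in $1\le n\le M$. The single term $\phi_0=1/M!$ is negligible in the sums below.

Next put $\vartheta=M\theta$ and $X=x/[Mu(\theta)]=(b+v)/(b+t^2)$, again with $t=2M\sin(\theta/2)$. By (\ref{phipsi}) and Stirling's formula,
\be \hat\psi_n:=\frac{M}{M!}\frac{dx}{dv}\,\psi_n(x)=\int_{-\pi M}^{\pi M}\frac{d\vartheta}{2\pi}\,e^{in\vartheta/M}p_M(\vartheta),\qquad p_M(\vartheta)=\frac{1+o(1)}{\sqrt{2\pi}\,\sigma}\,\frac{u_-}{u(\theta)}\,e^{-M(X-1-\log X)}.\ee
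For fixed $\vartheta$ the exponent tends to $-(v-\vartheta^2)^2/2\sigma^2$. For $t^2\ge2|v|+1$ we have $X<1$ and
\be M(X-1-\log X)\ge\frac M2(1-X)^2\gtrsim\min(t^4,M)\gtrsim|\vartheta|,\ee
so $p_M(\vartheta)\lesssim e^{-c|\vartheta|}$. Consequently $\hat\psi_n\to\Psi_\alpha$ and $M(\hat\psi_{n+1}-\hat\psi_n)\to\partial_\alpha\Psi_\alpha$ as $n/M\to\alpha$, uniformly in $\alpha$. By Parseval's identity their squared norms converge too. Viewed as step functions of $\alpha$, both sequences therefore converge in $L^2$, which controls the infinite sum (\ref{K22}).

Multiply the two rows and columns of each point by $M!/M$ and $(M/M!)\,dx/dv$, respectively. The sums (\ref{K11})--(\ref{K22}) become Riemann sums, in which $\mathcal E$ and $\mathcal O$ each contain half of the indices. They converge, locally uniformly, to
\be\label{Ksigma}
\begin{aligned}
K^\sigma_{11}(v,v')&=\iint_{0<\alpha<\beta<1}\left[\Phi_\alpha(v)\Phi_\beta(v')-\Phi_\beta(v)\Phi_\alpha(v')\right]d\alpha\,d\beta,\\
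K^\sigma_{12}(v,v')&=\int_0^1\Phi_\alpha(v)\left[2\Psi_\alpha(v')-\Psi_1(v')\right]d\alpha,\\
K^\sigma_{22}(v,v')&=-\int_1^\infty\left[\Psi_\alpha(v)\,\partial_\alpha\Psi_\alpha(v')-\partial_\alpha\Psi_\alpha(v)\,\Psi_\alpha(v')\right]d\alpha.
\end{aligned}\ee
All factorial moments of the number of $v_j$ in a bounded interval stay bounded, so they pass to the limit in (\ref{oplimit}). The spectrum of $\mathcal H_\sigma$ is therefore the Pfaffian point process with kernel $K^\sigma$.

\section{Special cases}\label{sec:special}

By (\ref{dB}), the density (\ref{joint}) reduces any multiplicative statistic to a single Pfaffian,
\be \Big\langle\prod_j\Theta(x_j)\Big\rangle=\Pf\left[\iint\phi_m(x)\Theta(x)F(x,y)\Theta(y)\phi_n(y)\,dx\,dy\right],\ee
bordered by $\int\psi_0\Theta\phi_n$ when $M$ is odd. A step function gives the exact distribution of $\tau_1$ or $\tau_M$. The choice $\Theta(x)=e^{-s/x}$ gives the Laplace transform $\langle e^{-s\tau_W}\rangle$, which was expressed in \cite{GST} as an $M$-fold integral.

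The Schur-moments of \cite{NK,Araujo} follow in the same way. Let $\lambda$ have at most $M$ parts and $\lambda_1\le M$, and put $\nu_n=n-\lambda_{n+1}$ for $0\le n<M$. Then $s_\lambda(Q)=M^{|\lambda|}\det[x_j^{\nu_n}]/\Delta(x)$. We also have $\int x^\nu\psi_l(x)dx=(M+\nu)!\,c_l(\nu)$, where $c_l(\nu)$ is the $l$th Fourier coefficient of $u(\theta)^\nu$. Hence
\be\label{moments} \langle s_\lambda(Q)\rangle=M^{|\lambda|}\prod_{n=0}^{M-1}\frac{(-2/h)^n(M+\nu_n)!}{(M+n)!}\;\Pf\Big[\sum_{l\ge0}\big(c_l(\nu_m)c_{l+1}(\nu_n)-c_{l+1}(\nu_m)c_l(\nu_n)\big)\Big],\ee
bordered by $c_0(\nu_n)$ when $M$ is odd.

Four known results provide independent checks. For $M=1$, Eqs.~(\ref{joint}) and (\ref{bessel}) give $P(x)=-x\,\partial_x[e^{-gx}I_0(hx)]$, the distribution found in \cite{FS}.

For $M=2$, insert $c_l(-1)=r^l$ and $c_l(-2)=r^l(g+l)$ in (\ref{moments}). This gives $\langle s_{(2)}\rangle=4g+2\Gamma$ and $\langle s_{(1,1)}\rangle=2\Gamma/3$, so that
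\be \langle\tau_W^2\rangle=1+\frac{2(1-\gamma^3)}{3\Gamma^2}.\ee
This is the result of \cite{FS}. It includes the term of order $\gamma^{M+1}$ that the semiclassical series misses \cite{Araujo}.

For $\gamma\to0$, Eq.~(\ref{edge}) gives $z_c=2+\sqrt2$ and $1/\xi=3+2\sqrt2$, the upper edge for an ideal lead \cite{BFB}.

For $\Gamma\to0$, it gives $d\simeq\Gamma^{-1/3}$ and $\mu(z_c)\simeq\Gamma^{2/3}/2$. The centre and width in (\ref{TW}) are then
\be \frac1\xi-u_+\simeq3\,\Gamma^{-1/3},\qquad \frac1{M\xi^2\ell}\simeq4\cdot3^{1/3}M^{-2/3}\Gamma^{-11/9}.\ee
The first expression agrees with the edge of the mean density in \cite{SSS}. The two become comparable precisely at $\Gamma\sim M^{-3/4}$.

\section{Conclusion}\label{sec:conc}

With a tunnel barrier and broken time-reversal symmetry, the proper delay times form a Pfaffian point process for any number of channels. Its kernel is explicit because the Haar weight turns into Schur's Pfaffian, whose moment matrix is tridiagonal in the Chebyshev basis. This extends the exact knowledge of the problem from moments and the mean density to all correlation functions. We have also determined the limit law of the longest delay time in all regimes of the transmission, with a transition at $\Gamma\sim M^{-3/4}$.

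These results hold within RMT and for equal barriers in all channels. We have not derived them semiclassically, and we have not treated unequal barriers or systems with time-reversal symmetry.

\end{document}
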